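\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Par}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\he}{\tfrac{\eta}{2}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\textbf{\Large Non-degeneracy criterion and multiplicities for the transfer matrix\\[3pt] of the 8-vertex reflection algebra on spin-1/2 chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract}\ \ The separation of variables (SOV) description of the open XYZ spin-1/2 chain is extended to coinciding inhomogeneities, and so to the physical chain, for all boundary fields and all couplings $\eta$ other than half-periods. In this range we determine exactly which eigenvalues of the transfer matrix are degenerate. Degeneracy occurs if and only if the two boundaries satisfy an explicit resonance condition of codimension three. To each eigenvalue we attach an integer $r$, read from Baxter's equation. Its eigenspace is a line if $r=0$ and has dimension at least $2^r$ in general. Under an explicit condition on one boundary field the dimension is exactly $2^r$: for all the inhomogeneities considered if $\eta$ is not an elliptic root of unity, and for generic ones if it is. At roots of unity $r$ can grow linearly with the length of the chain.
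\end{quote}

\tableofcontents

\section{Introduction}

We study the transfer matrix $\T(\lambda)$ built, following Sklyanin \cite{Skl}, from the 8-vertex $R$-matrix and two general scalar solutions of the reflection equation \cite{IK}. In the homogeneous limit it generates the conserved charges of the open XYZ chain of $N$ sites with arbitrary boundary fields. Faldella and Niccoli \cite[Theorem 5.2]{FN} used SOV to describe its eigenvalues by $N$ quadratic equations and to show that the spectrum is simple. Their basis requires distinct inhomogeneities and generic boundary parameters. This leaves open whether the spectrum of the physical chain is simple, for which boundary fields simplicity fails, and how large the eigenspaces then are.

Theorem \ref{main} answers the first two questions completely, and the third up to the genericity conditions stated there. Each boundary field is described by three parameters $\alpha_i^\pm$. Up to the ambiguity of this parametrization, some eigenvalue is degenerate if and only if
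\[
\alpha_i^++\alpha_i^-=m_i\eta\quad(i=1,2,3),\qquad m_i\in\Z,\qquad |m_1|+|m_2|+|m_3|\in\{N-1,N-3,\dots\}.
\]
The degenerate eigenvalues are those for which Baxter's equation has a solution of sufficiently low degree. The lowest degree fixes an integer $r$, and the eigenspace has dimension at least $2^r$, generically exactly $2^r$. For example, if the two boundary fields are opposite and $N$ is odd, every eigenvalue is degenerate. Simplicity statements without a condition on the boundaries therefore cannot hold.

Let us place these results in the literature. Niccoli and Terras \cite{NT} rederived the SOV description, for generic inhomogeneities, by the method of Maillet and Niccoli \cite{MN}, in which the transfer matrix itself generates the basis. We use this idea with a particular starting vector. An inhomogeneous Baxter equation for the model was proposed in \cite{CYSW1}, and for the XXZ chain the solutions of the quadratic system were counted by B\'ezout's theorem in \cite{CYSW2}, non-degeneracy being taken as an input. Viewing the quantum space as a module over a complete intersection follows Mukhin, Tarasov and Varchenko \cite{MTV}, who treated the closed XXX chain. Under one constraint between the boundaries, the splitting of the spectrum into two Bethe sectors was conjectured in \cite{NR,YZ}, and the corresponding invariant subspaces of the Hamiltonian were found in \cite{ZKP}; we prove the form of this splitting that we need. Doubly degenerate levels of the open XXZ chain at special boundary fields were recently observed in \cite{WCCZ}. For closed chains at roots of unity, multiplets of exponential size were found by Fabricius and McCoy \cite{FM1,FM2} and by Deguchi \cite{Deg}. We know of no earlier necessary and sufficient criterion, or multiplicity formula, for the open XYZ chain.

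\section{Reflection algebra}

\subsection{Representations on spin-1/2 chains}

We use the conventions of \cite{NT}. Fix $\omega$ with $\operatorname{Im}\omega>0$ and put
\[
\Lambda=\pi\Z+\pi\omega\Z,\quad \theta_j=\theta_j(\cdot|\omega),\quad \vartheta_j=\theta_j(\cdot|2\omega),\quad\theta=\theta_1,\quad \theta(x\pm y)=\theta(x+y)\theta(x-y).
\]
Let $\Theta_n$ be the space of even entire functions with the quasi-periodicity of $\theta^{2n}$. It is the space of binary forms of degree $n$ on $(\C/\Lambda)/\pm\simeq\mathbb P^1$. Points of $\frac12\Lambda$ are called half-periods. \emph{Generic} means outside a countable union of proper analytic subsets.

The 8-vertex $R$-matrix is
\[
R(u)=\frac{2}{\theta_2(0)\vartheta_4(0)}
\begin{pmatrix}\mathrm a&0&0&\mathrm d\\0&\mathrm b&\mathrm c&0\\0&\mathrm c&\mathrm b&0\\\mathrm d&0&0&\mathrm a\end{pmatrix},\qquad
\begin{aligned}
\mathrm a&=\vartheta_4(\eta)\vartheta_4(u)\vartheta_1(u+\eta),\\
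\mathrm b&=\vartheta_4(\eta)\vartheta_1(u)\vartheta_4(u+\eta),\\
\mathrm c&=\vartheta_1(\eta)\vartheta_4(u)\vartheta_4(u+\eta),\\
\mathrm d&=\vartheta_1(\eta)\vartheta_1(u)\vartheta_1(u+\eta).
\end{aligned}
\]
It satisfies $R(0)=\theta(\eta)P$, with $P$ the permutation, and $R(u)R(-u)=\theta(\eta\pm u)$. We write $\check R=PR$. For a triple $\gamma$ of points outside $\Lambda$, the boundary matrix is
\[
K(u;\gamma)=\frac{\theta(2u)}2\Big[\frac1{\theta_1(u)}+\frac{c^x\sigma^x}{\theta_4(u)}+\frac{ic^y\sigma^y}{\theta_3(u)}+\frac{c^z\sigma^z}{\theta_2(u)}\Big],
\]
where $c^x,-c^y,c^z$ are the products $\prod_i\theta_j(\gamma_i)/\theta_1(\gamma_i)$ for $j=4,3,2$. For any tuple $\beta$ we denote by $\Sigma\beta$ the sum of its entries and put
\[
a_\beta(u)=\prod_i\frac{\theta(\beta_i-u)}{\theta(\beta_i)} .
\]
Then $K(u;\gamma)K(-u;\gamma)=\det K(u;\gamma)=a_\gamma(u)a_\gamma(-u)$.

Let $\alpha=(\alpha^+,\alpha^-)\in\C^3\times\C^3$ and $K^\pm(u)=K(u;\alpha^\pm)$. The commuting transfer matrices on $\mathcal H=(\C^2)^{\otimes N}$ are
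\begin{multline}
\T(\lambda)=\tr_0\big[K_0^+(\lambda+\he)R_{01}(\lambda-\xi_1-\he)\cdots R_{0N}(\lambda-\xi_N-\he)\\
\times K_0^-(\lambda-\he)R_{0N}(\lambda+\xi_N-\he)\cdots R_{01}(\lambda+\xi_1-\he)\big].
\end{multline}
At $\xi=0$, the derivative $\T'(\eta/2)$ gives the XYZ Hamiltonian, the components of the boundary fields being fixed multiples of $c^{x,y,z}_\pm$. We work on the connected open set $\Par$ of parameters $p=(\eta,\xi,\alpha)$ such that
\begin{equation}\label{hyp}
2\eta,\quad \alpha_i^\pm,\quad \xi_a\pm\xi_b\pm\eta,\quad 2\xi_a\pm2\eta,\quad \xi_a\pm\alpha_i^\pm\ \notin\Lambda
\end{equation}
for all signs and indices, $a=b$ included. The inhomogeneities may coincide. For the homogeneous chain with finite fields, \eqref{hyp} only says $2\eta\notin\Lambda$.

A tuple $\beta=(\beta^+,\beta^-)$ is \emph{equivalent} to $\alpha$ if it is obtained from $\alpha$ by permutations inside each triple, an even number of sign changes, and the addition of vectors of $\Lambda$ whose sum lies in $2\Lambda$. The function $a_\beta$ depends only on $\beta$ modulo $\Lambda$ and on $\Sigma\beta$, so we may move lattice vectors from one entry to another. We call $\beta$ \emph{proper} if each triple has undergone an even number of sign changes. After such a move, a proper tuple defines the same matrices $K^\pm$ and can be used in place of $\alpha$. One of $\pm\beta$ is always proper.

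\subsection{Properties of the transfer matrix}

Put
\begin{gather*}
f(\lambda)=\prod_{n=1}^N\theta(\lambda\pm\xi_n),\qquad
A_\beta(\lambda)=\frac{\theta(2\lambda+\eta)}{\theta(2\lambda)}\,a_\beta(\lambda-\he)f(\lambda+\he),\\
\Delta(\lambda)=A_\beta(\he+\lambda)A_\beta(\he-\lambda).
\end{gather*}
The quantum determinant $\Delta$ is the same for all $\beta$ equivalent to $\alpha$, and $\Delta(\xi_n)\ne0$ on $\Par$.

\begin{proposition}[{\cite[Proposition 3.1]{NT}}]\label{basic}
The entries of $\T$ belong to $\Theta_{N+3}$, and $\T(\xi_n+\he)\T(\xi_n-\he)=\Delta(\xi_n)$. For every half-period $w=(j\pi+k\pi\omega)/2$ and every $\beta$ equivalent to $\alpha$,
\begin{equation}\label{special}
\T(w+\he)=e^{ik((N-1)\eta-\Sigma\beta)}A_\beta(w+\he).
\end{equation}
\end{proposition}

Formula \eqref{special} collects the four central values of \cite{NT}; they depend on $\beta$ only through the products $c_+^xc_-^x$, $c_+^yc_-^y$, $c_+^zc_-^z$. The functions $t\in\Theta_{N+3}$ taking these values form an affine space $\mathbb A_p$ of dimension $N$. For $t\in\mathbb A_p$ the bracket in
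\[
F_t(\lambda)=\frac{\theta(2\lambda\pm\eta)}{\theta(2\lambda)^2}\big[t(\lambda+\he)t(\lambda-\he)-\Delta(\lambda)\big]
\]
vanishes at the half-periods, to even order, so that $F_t\in\Theta_{2N+6}$. The condition
\begin{equation}\label{system}
t\in\mathbb A_p,\qquad f\ \text{ divides }\ F_t
\end{equation}
is a system of $N$ quadratic equations in $N$ unknowns, locally holomorphic in $p\in\Par$. For generic $\xi$ it is the system of \cite{FN,NT}. The operator $\T$ satisfies it for generic $\xi$ by Proposition \ref{basic}, and hence on all of $\Par$.

\section{Baxter's gauge transformations and reference state}

\subsection{Exchange operators}

Let $s_0,\dots,s_N$ be the generators of the affine Weyl group of type $C_N$. On the inhomogeneities, $s_0$ and $s_N$ change the signs of $\xi_1$ and $\xi_N$, and $s_n$ exchanges $\xi_n$ and $\xi_{n+1}$. Define
\[
S_0=K_1^+(\xi_1),\qquad S_n=\check R_{n,n+1}(\xi_{n+1}-\xi_n)\quad(0<n<N),\qquad S_N=K_N^-(-\xi_N).
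\]
In a product, each factor is evaluated at the inhomogeneities produced by the factors on its right. The Yang--Baxter and reflection equations are then the braid relations, and each $S_j^2$ is a scalar without zeros on $\Par$. Thus, as in \cite{Che}, every group element $g$ defines an operator $S_g$ up to a \emph{unit}, that is, a holomorphic function without zeros.

Put $r_n^+=s_{n-1}\cdots s_0\cdots s_{n-1}$ and $r_n^-=s_n\cdots s_N\cdots s_n$. These are reflections in the $n$-th coordinate, and they commute for different $n$.

\begin{lemma}\label{Ylem}
Up to a unit, $Y_n=\T(\xi_n+\he)$ equals $S_{r_n^-r_n^+}$. For generic $\xi$, the operator $Y_n/A_\alpha(\xi_n+\he)$ is holomorphic at $\eta=0$, where it equals $K_n^-(\xi_n)K_n^+(\xi_n)/a_\alpha(\xi_n)$.
\end{lemma}

\begin{proof}
The coefficients of $1$, $\sigma^z\otimes\sigma^z$, $\sigma^y\otimes\sigma^y$, $\sigma^x\otimes\sigma^x$ in $2\check R(2u)$ are $\theta(2u)\theta_j(u+\eta)/\theta_j(u)$ for $j=1,2,3,4$. Hence $\tr_0[K_0(u+\eta)\check R_{01}(2u)]=\theta(2u+2\eta)K_1(u)$. With $R(0)=\theta(\eta)P$ this gives
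\[
Y_1=\theta(\eta)\theta(2\xi_1+2\eta)\,S_1\cdots S_{N-1}S_NS_{N-1}\cdots S_1S_0 .
\]
By the Yang--Baxter equation, $S_1,\dots,S_{N-1}$ intertwine the transfer matrices with permuted inhomogeneities. So $Y_n$ is obtained by conjugation with $S_1\cdots S_{n-1}$. At $\eta=0$ we have $\check R(u)=\theta(u)P$, which gives the limit.
\end{proof}

\subsection{Gauge transformed basis}

Baxter's intertwining vector $v(z)=(\vartheta_2(z),\vartheta_3(z))^t$ is even, never vanishes, and satisfies $\det(v(h-u),v(h+u))=\theta(h)\theta(u)$. For $J\subset\{1,\dots,N\}$ put $\sigma_n=-1$ if $n\in J$ and $\sigma_n=1$ otherwise, and define
\[
e_J(\xi)=\bigotimes_{n=1}^Nv(h_{n-1}-\sigma_n\xi_n),\qquad h_0=s=\Sigma\alpha^+,\qquad h_n=h_{n-1}-\sigma_n\eta .
\]
The \emph{reference state} is $\Omega=e_\emptyset$. With $u=\xi_{n+1}-\xi_n$, the vertex-face relations \cite{Bax}, \cite[Section 3.2]{FN} read
\begin{equation}\label{face}
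S_ne_J(\xi)=\begin{cases}
\theta(u+\eta)\,e_J(s_n\xi),&\sigma_n=\sigma_{n+1},\\[2pt]
\dfrac{\theta(u)\theta(h_n)}{\theta(h_{n-1})}\,e_{s_nJ}(s_n\xi)+\dfrac{\theta(\eta)\theta(h_{n-1}+\sigma_nu)}{\theta(h_{n-1})}\,e_J(s_n\xi),&\sigma_n\ne\sigma_{n+1}.
\end{cases}
\end{equation}
We call $\epsilon\in\{\pm1\}^3$ \emph{even} if $\epsilon_1\epsilon_2\epsilon_3=1$.

\begin{lemma}\label{Klem}
Let $\kappa_\gamma(h)=\prod_{\epsilon\ \mathrm{even}}\theta\big(\frac{h+\epsilon\cdot\gamma}2\big)\big/\prod_i\theta(\gamma_i)$. Then
\[
\det\big(v(h-u),K(u;\gamma)v(h+u)\big)=\theta(2u)\kappa_\gamma(h),\qquad
K(u;\gamma)v(\Sigma\gamma-u)=a_\gamma(u)v(\Sigma\gamma+u).
\]
\end{lemma}

\begin{proof}
For $\sigma=\sigma^x,i\sigma^y,\sigma^z$ one has $\det(v(h-u),\sigma v(h+u))=-\theta_j(h)\theta_j(u)$ with $j=4,3,2$. The first determinant is therefore $\frac12\theta(2u)[\theta_1-c^x\theta_4-c^y\theta_3-c^z\theta_2](h)$, and Jacobi's quartic identity \cite[\S21.22]{WW} factorizes it as stated. Taking $h=-\Sigma\gamma$ gives the second relation with some entire function $k(u)$ in place of $a_\gamma(u)$. We have $k(0)=1$ and $k(u)k(-u)=a_\gamma(u)a_\gamma(-u)$, and the quasi-periodicity of $K$ and $v$ gives $k$ the multipliers of $a_\gamma$. This forces $k=a_\gamma$ for generic $\gamma$, hence for all $\gamma$.
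\end{proof}

In particular, $S_0,\dots,S_{N-1}$ map $\Omega$ to $\Omega$ up to units. Moreover, if $N\notin J$ and $|J|=M$, the coefficient of $e_{J\cup\{N\}}$ in $S_Ne_J$ is
\begin{equation}\label{flip}
\frac{\theta(2\xi_N)\,\kappa_M}{\theta(\xi_N)\,\theta(h_{N-1})},\qquad \kappa_M=\kappa_{\alpha^-}\big(s-(N-1-2M)\eta\big).
\end{equation}

Suppose now that $\eta=0$, that $\Sigma\alpha=0$ and that the other parameters are generic. By Lemma \ref{Klem}, the limit in Lemma \ref{Ylem} has the eigenvalue $1$ on $v(s-\xi_n)$, and its other eigenvalue is $a_\alpha(-\xi_n)/a_\alpha(\xi_n)\ne1$. Near such a point $\T$ thus has $2^N$ distinct eigenvalues. We label each by the set $I$ of sites where the limit is not $1$, and refer to this as the \emph{weak coupling labelling}.

\section{SOV representations}

\subsection{The algebra of the quadratic system}

Let $X$ be the analytic space of pairs $x=(p,t)$ defined by \eqref{system}. Let $\A$ be the sheaf of algebras on $\Par$ obtained from the polynomials on $\mathbb A_p$ by dividing by these equations. It acts through $\T$ on the $\mathcal H$-valued holomorphic functions, which become a coherent sheaf $H$ on $X$. We write $\A_x$ and $H_x$ for the stalks at $x$. They are free over the local ring $\mathcal O_p$ of $\Par$, by the next proposition.

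\begin{proposition}\label{flat}
The sheaf $\A$ is locally free of rank $2^N$, and $X$ is a local complete intersection. The eigenvalues of $\T$ are exactly the solutions of \eqref{system}, with the same algebraic multiplicities.
\end{proposition}

\begin{proof}
Write $t=t_0+\theta(2\lambda\pm\eta)z$ with $z\in\Theta_{N-1}$. By \eqref{hyp}, the quadratic parts of the equations vanish only if $f$ divides $z(\lambda+\he)z(\lambda-\he)$. As $\xi$ runs over the distinct zeros of $f$ in $\C/\Lambda$, the points $\xi\pm\he$ are all distinct. So $z$ has at least $2N$ zeros, and $z=0$. The quadratic parts thus form a regular sequence, which gives the first sentence.

By the weak coupling labelling, for generic $p$ the $2^N$ solutions are distinct and are all eigenvalues. Both multiplicities of $t$ count the points near $(p,t)$ over a generic parameter, so they agree.
\end{proof}

Thus $\A_x$ and $H_x$ have the same rank, and $\psi\in H_x$ is a generator if and only if the determinant of $\A_x\to H_x$, $b\mapsto b\psi$, is a unit. It suffices to check this outside codimension two. If $H_x\simeq\A_x$, the eigenspace of $t$ is the socle of an Artinian local complete intersection, and so is a line.

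\subsection{Cyclicity of the reference state}

Put $d_M=\sum_{k\le M}\binom Nk$.

\begin{theorem}\label{det}
On $\Par$, the determinant $D$ of the map $b\mapsto b\,\Omega$ from $\A$ to $\mathcal H$ equals $\prod_{M=0}^{N-1}\kappa_M^{2^N-d_M}$ up to a unit.
\end{theorem}

\begin{proof}
Let $I=\{i_1<\dots<i_k\}$ and $Y_I=\prod_{n\in I}Y_n$. We use Lemma \ref{Ylem} and the invariance of $\Omega$ under $S_0,\dots,S_{N-1}$. They show that, up to a unit, $Y_I\Omega$ is obtained as follows. Start from $\Omega$ with the inhomogeneities $((\xi_j)_{j\notin I},-\xi_{i_k},\dots,-\xi_{i_1})$, and apply $S_{i_q}\cdots S_{N-1}S_N$ for $q=1,\dots,k$ in turn.

Round $q$ adds at most one element to $J$ and does not touch the sites before $i_q$. So the result is a combination of the $e_J$ with $|J|<k$ and of those with $J=\{j_1<\dots<j_k\}$, $j_q\ge i_q$. The vector $e_I$ arises only if each $S_N$ creates a minus sign and each of the following exchanges moves it. By \eqref{face} and \eqref{flip}, its coefficient is
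\begin{equation}\label{diag}
\prod_{M<k}\kappa_M\ \prod_{i\in I}\frac{\theta(2\xi_i)}{\theta(\xi_i)}\prod_{\substack{i<j\\ i,j\in I}}\theta(\xi_i+\xi_j)\prod_{\substack{i<j\\ i\in I,\ j\notin I}}\theta(\xi_i-\xi_j),
\end{equation}
times a Laurent monomial of degree $-k$ in the functions $\theta(s+j\eta)$.

By induction on the sites, the determinant of the vectors $e_J$ is $\pm\prod_n\theta(\xi_n)^{2^{N-1}}$ times such a monomial of degree $N2^{N-1}=\sum_I|I|$. The total monomial in $\det(Y_I\Omega)$ therefore has degree zero. It has no negative exponent, because this determinant is holomorphic, so it equals $1$. Up to a unit we obtain
\[
D\,V'=\det(Y_I\Omega)=V\prod_M\kappa_M^{2^N-d_M},\qquad V=\prod_{a<b}\theta(\xi_a\pm\xi_b)^{2^{N-2}}\prod_a\theta(2\xi_a)^{2^{N-1}},
\]
where $V'$ is the determinant of the elements $Y_I$ in a local basis of $\A$.

In the fibre of $\A$, the elements $Y_a,Y_b$ are proportional if $\xi_a-\xi_b\in\Lambda$, the product $Y_aY_b$ is a scalar if $\xi_a+\xi_b\in\Lambda$, and $Y_a$ is a scalar if $2\xi_a\in\Lambda$. The family $(Y_I)$ then has corank at least $2^{N-2}$, $2^{N-2}$ and $2^{N-1}$ respectively, so $V$ divides $V'$.

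Finally, each component of $\kappa_M=0$ has the form $\Sigma\beta=(N-1-2M)\eta$ with $\beta$ proper. At its weak coupling points the $Y_I$ are independent. So $V'$ vanishes identically on no such component, and $V'/V$ is a unit.
\end{proof}

\subsection{Bethe sectors under a boundary constraint}

A \emph{constraint} is a pair $c=(\beta,M)$, where $0\le M\le N-1$ and $\beta$ is equivalent to $\alpha$ and is regarded as an affine function of it. It \emph{holds} on the hyperplane
\[
\Pi_c:\quad n_c=\Sigma\beta-(N-1-2M)\eta=0 .
\]
Constraints with the same function $n_c$ are counted once. The \emph{opposite} constraint $\bar c=(-\beta,N-1-M)$ has the same hyperplane. Over $\Pi_c$, a \emph{$Q$-function} of $t$ for $c$ is a non-zero $Q\in\Theta_M$ annihilated by
\begin{equation}\label{TQ}
L_cQ(\lambda)=t(\lambda)Q(\lambda)-A_\beta(\lambda)Q(\lambda-\eta)-A_\beta(-\lambda)Q(\lambda+\eta).
\end{equation}
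Having a $Q$-function is a closed analytic condition. By flatness, every irreducible component of $X|_{\Pi_c}$ maps onto $\Pi_c$. By the weak coupling labelling, the generic fibre over $\Pi_c$ consists of $2^N$ simple points. Let $Z_c$ be the union of the components on which a $Q$-function for $c$ exists everywhere.

\begin{proposition}\label{sectors}
\textsf{i)} Every component of $X|_{\Pi_c}$ lies in exactly one of $Z_c$, $Z_{\bar c}$, and $Z_c$ has degree $d_M$ over $\Pi_c$.

\textsf{ii)} Let $\beta=\alpha$. At a generic point of $\Pi_c$ we have $\A\Omega=\operatorname{span}\{e_J:|J|\le M\}$. The sheaf $H$ is generated by $\Omega$ at the generic points of $Z_c$, and by $\Omega/n_c$ at those of $Z_{\bar c}$.

\textsf{iii)} A point of $X|_{\Pi_c}$ whose $Q$-function for $c$ exists and is unique up to scale belongs to $Z_c$.
\end{proposition}

\begin{proof}
On $\Pi_c$, for $t\in\mathbb A_p$ and $Q\in\Theta_M$, the function $L_cQ$ lies in $\Theta_{N+3+M}$. It vanishes at the points $w+\he$ by \eqref{special}, since $Q(w-\he)=e^{2ikM\eta}Q(w+\he)$. So it lies in the space $\mathcal V=\theta(2\lambda\pm\eta)\Theta_{N-1+M}$, of dimension $N+M$. Put
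\[
\Phi\varphi(\lambda)=t(\lambda-\he)\varphi(\lambda+\he)+A_\beta(\lambda+\he)\varphi(\lambda-\he).
\]
Substitution gives
\begin{multline}\label{Phi}
\Phi L_cQ=\big[t(\lambda+\he)t(\lambda-\he)-\Delta(\lambda)\big]Q(\lambda+\he)-t(\lambda-\he)A_\beta(-\lambda-\he)Q(\lambda+\tfrac{3\eta}2)\\
-A_\beta(\lambda+\he)A_\beta(\lambda-\he)Q(\lambda-\tfrac{3\eta}2).
\end{multline}
If $f$ divides $F_t$, this is divisible by $\theta(2\lambda)f(\lambda)$ near the zeros of $f$.

\textsf{i)} Let $\xi$ be generic and $x_n^\pm=\xi_n\pm\he$. The $N$ linear forms $\varphi\mapsto\Phi\varphi(\xi_n)$ vanish on the image of $L_c$. If they are independent on $\mathcal V$, this image has dimension at most $M$, and $L_c$ has a kernel.

Otherwise we get a relation among the evaluations at the $2N$ points $x_n^\pm$ on $\Theta_{N-1+M}$. These relations form a space of dimension $N-M$. They are therefore all given by the residue theorem for
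\[
\frac{\theta(2\lambda)Q'(\lambda)z(\lambda)}{f(\lambda+\he)f(\lambda-\he)},\qquad z\in\Theta_{N-1+M},
\]
with some $Q'\in\Theta_{N-1-M}$. The weight of $z(x_n^\pm)$ is $\theta(2x^\pm_n)Q'(x_n^\pm)/(f'(\xi_n)f(x^\pm_n\pm\he))$, with matching signs. Comparison with the weights in $\Phi\varphi(\xi_n)$ gives $t(x_n^-)Q'(x_n^-)=A_{-\beta}(-x_n^-)Q'(x_n^+)$. This says $L_{\bar c}Q'(x_n^-)=0$. By \eqref{Phi}, $L_{\bar c}Q'$ vanishes at $x_n^+$ as well. It lies in $\theta(2\lambda\pm\eta)\Theta_{2N-2-M}$, so it is zero. Hence every component lies in $Z_c$ or in $Z_{\bar c}$.

Exchanging $c$ and $\bar c$ if necessary, assume $\beta=\alpha$. At $x_n^+$, equation \eqref{TQ} reads $t(x_n^+)Q(x_n^+)=A_\alpha(x_n^+)Q(x_n^-)$. Let $\eta\to0$ on the weak coupling sheet $I$, and take a non-zero limit of the $Q$-functions. It must vanish at $\xi_n$ for all $n\in I$, so $|I|\le M$ on $Z_c$. In the same way $N-|I|\le N-1-M$ on $Z_{\bar c}$. This proves \textsf{i)}.

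\textsf{ii)} When $\kappa_M=0$, the operators $S_1,\dots,S_N$ preserve the span of the $e_J$ with $|J|\le M$. So this span contains all the $Y_I\Omega$, and generically it equals $\A\Omega$ by \eqref{diag}. As $\eta\to0$, it tends to the span of the product vectors with at most $M$ factors outside the lines $\C v(s-\xi_n)$. This limit is the sum of the eigenlines with $|I|\le M$. Hence $\Omega$ vanishes on the $2^N-d_M$ sheets of $Z_{\bar c}$ and not on those of $Z_c$. By Theorem \ref{det} it vanishes to first order on each.

\textsf{iii)} Fix a generic point $\gamma$ and a large integer $K$. Allow $t$ to vary in $\Theta_{N+3+K}/\theta(\lambda\pm\gamma)^K$, keeping the values \eqref{special}. With $Q$ taken up to scale, there are $N+K+M$ unknowns besides $p\in\Pi_c$. We impose the $N$ equations $f\mid F_t$ and the equation $L_cQ=0$. Since $Q(\gamma)\ne0$, the latter forces $t$ to be entire again.

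Now $L_cQ$ lies in a space of dimension $N+M+K$, and in the kernel of the map $\varphi\mapsto\Phi\varphi$ modulo $\theta(2\lambda)f$, taken near the zeros of $f$. We claim that this map has rank at least $N$ at the given point. By \eqref{hyp}, and because $K$ is large, the pairs $\pm\xi$ of zeros of $f$ can be treated separately.
\begin{itemize}
\item If $\xi$ has multiplicity $n$ and is not a half-period, the jet of $\varphi$ at $\xi-\he$ is arbitrary and $A_\beta(\xi+\he)\ne0$. This contributes $n$ to the rank.
\item If $\xi$ is a half-period of multiplicity $2n$, take $\varphi=(\lambda-\xi-\he)^{2j}+\cdots$ with $1\le j\le n$. By evenness and \eqref{special}, $\Phi\varphi=2t(\xi-\he)(\lambda-\xi)^{2j}+\cdots$, and $t(\xi-\he)\neq0$. This again contributes $n$.
\end{itemize}
So $L_cQ=0$ amounts locally to at most $M+K$ equations, and the solution set has dimension at least $\dim\Pi_c$. The given solution is isolated in its fibre over $\Pi_c$, so it deforms to all nearby parameters. Over generic parameters the deformed points lie in $Z_c$ by \textsf{i)}, and $Z_c$ is closed.
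\end{proof}

\section{Characterization of the transfer matrix spectrum}

Let $\ell\in\{3,4,\dots,\infty\}$ be the order of $\eta$ in $\C/\Lambda$, and let $\Gamma=\Lambda+\Z\eta$. A constraint $(\beta,M)$ that holds at $p$ is \emph{resonant} if there are integers $0\le m_i<\ell$ with
\begin{equation}\label{res}
\beta_i^++\beta_i^-\equiv m_i\eta \pmod\Lambda\quad(i=1,2,3),\qquad m_1+m_2+m_3\le N-1-2M .
\end{equation}
Then $(N-1-2M-\sum m_i)\eta\in\Lambda$, so its \emph{rank}
\begin{equation}
r=1+\frac{N-1-2M-m_1-m_2-m_3}{\ell}
\end{equation}
is a positive integer, equal to $1$ if $\ell=\infty$. For an eigenvalue $t$, let $r(t)$ be the largest rank of a resonant constraint for which $t$ has a $Q$-function, and put $r(t)=0$ if there is none. Let $\E_t$ be the space of vectors $\psi$ with $\T(\lambda)\psi=t(\lambda)\psi$ for all $\lambda$.

\begin{theorem}\label{main}
Assume \eqref{hyp}, which for the homogeneous chain means $2\eta\notin\Lambda$.
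\begin{itemize}
\item[\textsf{I)}] The eigenvalues of $\T(\lambda)$, with their algebraic multiplicities, are the solutions of \eqref{system}.

\item[\textsf{II)}] Every eigenvalue satisfies $\dim\E_t\ge2^{r(t)}$, and $\dim\E_t=1$ if and only if $r(t)=0$.

\item[\textsf{III)}] Some eigenspace has dimension greater than one if and only if
\begin{equation}\label{crit}
\alpha_i^++\epsilon_i\alpha^-_{\tau(i)}=m_i\eta+\varpi_i\quad(i=1,2,3),\qquad \sum_i|m_i|\in\{N-1,N-3,\dots\},
\end{equation}
for a permutation $\tau$, an even sign vector $\epsilon$, integers $m_i$, and $\varpi_i\in\Lambda$ with $\sum_i\varpi_i\in2\Lambda$.

\item[\textsf{IV)}] Suppose that $\alpha_i^+\pm\alpha_j^+\notin\Gamma$ for $i\ne j$. Then $\dim\E_t=2^{r(t)}$ for every eigenvalue in each of the following cases:
\begin{itemize}
\item[\textsf{a)}] $\ell=\infty$, with $\xi$ arbitrary;
\item[\textsf{b)}] $\ell$ arbitrary, $2\alpha_i^+\notin\Gamma$ for all $i$, and $\xi$ generic.
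\end{itemize}

\item[\textsf{V)}] Suppose that $\kappa_M\ne0$ for $0\le M\le N-1$. Let $\mathcal J$ be the Jacobian determinant of the system \eqref{system}, a polynomial on $\mathbb A_p$. Then every $\E_t$ is spanned by $\mathcal J\big(\frac{t+\T}2\big)\Omega$.
\end{itemize}
\end{theorem}

As an illustration, take opposite boundary fields, $\alpha^-=-\alpha^+$. For odd $N$, the constraint $(\alpha,\frac{N-1}2)$ is resonant and gives the same equation \eqref{TQ} as its opposite. So every eigenvalue is degenerate. For $N=1$ this is visible directly, since $Y_1\propto K^+(-\xi_1)K^+(\xi_1)$ is a scalar. The simplicity statements in \cite[Theorem 5.2]{FN} and \cite[Theorem 3.1]{NT} must therefore be read with \eqref{crit} excluded. If the fields are opposite and $(N-1)\eta\in2\Lambda$, there is a resonant constraint with $M=0$ and $m_i=0$. The XYZ Hamiltonian then has a level of degeneracy at least $2^{1+(N-1)/\ell}$.

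Part \textsf{I)} is Proposition \ref{flat}. In part \textsf{V)}, Theorem \ref{det} identifies $\mathcal H$ with the fibre of $\A$. In affine coordinates $z$, a quadratic equation $E_i$ vanishing at $z^0$ satisfies
\[
E_i(z)=\sum_j\partial_jE_i\big(\tfrac{z+z^0}2\big)(z_j-z_j^0).
\]
The determinant of such a transition matrix generates the annihilator of the maximal ideal of $z^0$ in a complete intersection \cite[Section 2.3]{BH}, which proves \textsf{V)}.

The rest of this section proves that a degenerate eigenvalue has $r(t)\ge1$ and forces \eqref{crit}, and gives the upper bound in \textsf{IVa)}. Section \ref{sec-res} proves the lower bound in \textsf{II)} and part \textsf{IVb)}. The remaining implication in \textsf{III)} then follows. Indeed, under \eqref{crit}, changing the signs of the pairs with $m_i<0$ gives a resonant constraint $c$ with $2M=N-1-\sum|m_i|$, and $Z_c$ has a point over $p$.

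\subsection{Degeneracy forces resonance}

We use Grothendieck's theorem \cite[Exp.~XI, Th\'eor\`eme 3.13]{SGA}: every line bundle on the punctured spectrum of a Noetherian local complete intersection of dimension at least $4$ is trivial.

\begin{proposition}
If $\dim\E_t>1$, then \eqref{crit} holds and $r(t)\ge1$.
\end{proposition}

\begin{proof}
The point $x=(p,t)$ lies in the closed analytic set where $H$ is not cyclic, or equivalently not free of rank one. Let $\mathcal Y$ be an irreducible component of its germ at $x$, with prime ideal $\mathfrak p$. The module $H_{\mathfrak p}$ is a line bundle on the punctured spectrum. It is maximal Cohen--Macaulay, because $H_x$ is free over $\mathcal O_p$. If $\mathcal Y$ had codimension at least $4$, this line bundle would be trivial. Having depth at least $2$, the module $H_{\mathfrak p}$ would then be free. So $\mathcal Y$ and its image in $\Par$ have codimension at most $3$.

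Let $x'\in\mathcal Y$, and consider the proper constraints $c$ with $\beta^+=\alpha^+$ that hold there. Suppose that for each of them $x'$ lies in only one of $Z_c$, $Z_{\bar c}$. Divide $\Omega\in H_{x'}$ by the product of those $n_c$ with $x'\in Z_{\bar c}$. By Theorem \ref{det} and Proposition \ref{sectors}, the quotient lies in $H_{x'}$ and generates it outside codimension two. It is then a generator, a contradiction.

The same applies with $\alpha^+$ replaced by $(\epsilon_i\alpha_i^+)$, for each even $\epsilon$. As $\mathcal Y$ is irreducible, we obtain four proper constraints $c_\epsilon$ with $\mathcal Y\subset Z_{c_\epsilon}\cap Z_{\bar c_\epsilon}$. Their equations have the form
\[
\epsilon\cdot\alpha^++\epsilon'\cdot\alpha^-=k_\epsilon\eta+2w_\epsilon,\qquad \epsilon'\text{ even},\quad k_\epsilon=N-1-2M_\epsilon,\quad w_\epsilon\in\Lambda .
\]
Since the codimension is at most $3$, they are dependent. The only relation among the four even vectors is that their sum vanishes. Hence $\sum\epsilon'=0$, $\sum k_\epsilon=0$ and $\sum w_\epsilon=0$.

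It follows that $\epsilon\mapsto\epsilon'$ permutes the even vectors. Every such permutation is induced by a permutation of the coordinates and an even sign change. After applying this to $\alpha^-$ we have $\epsilon'=\epsilon$. Adding the two equations with $\epsilon_i=1$ gives
\[
\alpha_i^++\alpha_i^-=m_i\eta+\varpi_i,\qquad m_i\in\Z,\quad\varpi_i\in\Lambda,\qquad \epsilon\cdot m=k_\epsilon,\quad \epsilon\cdot\varpi=2w_\epsilon .
\]
One of the eight constraints $c_\epsilon,\bar c_\epsilon$ has the signs of the $m_i$, and so satisfies $N-1-2M=\sum|m_i|$. This gives \eqref{crit}. That constraint is resonant, and $x$ lies in its sector.
\end{proof}

\subsection{Upper bound away from roots of unity}

Suppose that a resonant constraint $(\beta,M)$ holds and that $\beta_i^+\pm\beta_j^+\notin\Gamma$ for $i\ne j$. Let another constraint holding at $p$ be obtained from $\beta$ with signs $\delta$ on the first triple and $\delta'$ on the second. By \eqref{res}, $(\delta-\delta')\cdot\beta^+\in2\Gamma$. Since $\delta$ and $\delta'$ differ in zero or two places,
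\begin{equation}\label{only}
\delta=\delta'.
\end{equation}
For given signs, the degree of the constraint is determined modulo $\ell$.

\begin{proposition}
In case \textsf{IVa)}, every eigenspace has dimension at most $2$.
\end{proposition}

\begin{proof}
We may assume that a resonant constraint holds. By \eqref{only}, each of the four reference states, one for each even sign change of $\alpha^+$, is subject to exactly one constraint at $p$. The four numbers $N-1-2M=\delta\cdot m$ add up to zero. So we can choose two of these constraints, $a$ and $b$, with $M_a+M_b\ge N-1$. We show that their reference states $\Omega_a,\Omega_b$ generate $\mathcal H$ near $p$.

Put $d'=2^N-d_{M_a}$. The map $\A\to\mathcal H$ defined by $\Omega_a$ has determinant $n_a^{d'}$, up to a unit, and generic corank $d'$ on $\Pi_a$. Its corank on $\Pi_a$ is therefore constant. Its kernel $\mathcal I$ and cokernel $\mathcal C$ over $\Pi_a$ are vector bundles of rank $d'$.

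The fibres of $\A$ are Frobenius algebras, so the annihilator $\mathcal I^\perp$ is a subbundle of corank $d'$. Generically it consists of the functions vanishing on $Z_{\bar a}$, so it annihilates $\mathcal C$. Hence $\Omega_b$ defines a map $\A|_{\Pi_a}/\mathcal I^\perp\to\mathcal C$ between bundles of equal rank. By Theorem \ref{det} it is onto outside $\Pi_b$.

It is also onto at a generic point of $\Pi_a\cap\Pi_b$. To see this, let $\eta\to0$ in that affine subspace, and use at each site the basis formed by the factors of $\Omega_a$ and $\Omega_b$. As in Proposition \ref{sectors}, $\A\Omega_a$ tends to the span of the basis vectors with at most $M_a$ factors of type $b$. Likewise $\A\Omega_b$ tends to the span of those with at most $M_b$ factors of type $a$. These two spaces add up to $\mathcal H$.

The determinant of our map thus has no zeros near $p$. So $\mathcal H$ is generated by two vectors, and the left eigenspaces have dimension at most $2$. Finally, $(\sigma^y)^{\otimes N}$ conjugates the transpose of $\T$ to the transfer matrix with parameters $(\eta,-\xi,-\alpha)$. These satisfy the same hypotheses, which gives the bound for the right eigenspaces.
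\end{proof}

\section{Resonant eigenvalues}\label{sec-res}

In this section $\eta$ is fixed, $c=(\beta,M)$ is a resonant constraint of rank $r$, and $t$ is an eigenvalue with $r(t)=r$ that has a $Q$-function $Q$ for $c$. We put $x=(p,t)$ and $Q_\pm(\lambda)=Q(\lambda\pm\he)$, and we call the classes of $\C$ modulo $\Gamma$ \emph{orbits}.

\begin{proposition}\label{generic}
Suppose that the six points $\pm\beta_i^+$ lie in distinct orbits and that $\xi$ is generic. Then the generalized eigenspace of $t$ has dimension $2^r$ and equals $\E_t$.
\end{proposition}

This gives \textsf{IVb)}. It also gives the lower bound in \textsf{II)} at every point of $\Par$. Indeed, $Q$ is unique by Lemma \ref{unique} below, so $x\in Z_c$ by Proposition \ref{sectors}. The map $Z_c\to\Pi_c$ is open, being finite from a pure-dimensional space onto a manifold. So $x$ is a limit of points $(p',t')\in Z_c$ with the same $\eta$ and the same sums $\beta_i^++\beta_i^-$, but with generic $\beta^+$ and $\xi$. At these points $r(t')\ge r$, and the dimension of the eigenspace is upper semicontinuous.

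\subsection{Strings and Bethe roots}

Two kinds of factors relate the $Q$-functions of different constraints.
\begin{itemize}
\item For $\ell<\infty$, a \emph{complete string} is $B=\prod_{j=0}^{\ell-1}\theta(\lambda\pm(z+j\eta))$. In this case let $\beta'$ be $\beta$ with the lattice vector $-2\ell\eta$ added to one entry.
\item If $\beta_i^++\beta_i^-=m\eta+\varpi$ with $m\ge0$ and $\varpi\in\Lambda$, the \emph{boundary string} is $B=\prod_{j=0}^{m-1}\theta(\lambda\pm(\beta_i^+-\he-j\eta))$. In this case let $\beta'$ be $\beta$ with $\beta_i^\pm$ replaced by $\varpi-\beta_i^\pm$.
\end{itemize}
In both cases $A_{\beta'}(\lambda)B(\lambda-\eta)/B(\lambda)=A_\beta(\lambda)$. Indeed, for a string in generic position the ratio of the two sides is elliptic, has no zeros or poles, and equals $1$ at $\eta/2$. So $Q$ solves \eqref{TQ} for $\beta$ if and only if $BQ$ solves it for $\beta'$.

For $\delta\in\{\pm1\}^3$, let $Q_\delta$ be the product of $Q$ and the boundary strings of length $m_i$ for which $\delta_i=-1$. Let $c_\delta$ be the corresponding constraint, and let $c_\delta^{(k)}$ be obtained from it by adding $k\in\Z$ complete strings. We abbreviate $\pm(1,1,1)$ to $\pm$, so that $c=c_+$. Comparing degrees gives
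\begin{equation}\label{opp}
\overline{c_\delta^{(k)}}=c_{-\delta}^{(r-1-k)} .
\end{equation}
Under the hypothesis of Proposition \ref{generic}, these are all the constraints that hold at $p$, by \eqref{only}.

\begin{lemma}\label{unique}
At every point of $\Par$, the function $Q$ is unique up to scale. If $\ell<\infty$, it is not divisible by a complete string, nor by $\prod_{j=0}^{\ell-m_i-1}\theta(\lambda\pm(\beta_i^++\he+j\eta))$.
\end{lemma}

\begin{proof}
The last product is the boundary string of length $\ell-m_i$ of the pair $(-\beta_i^+,-\beta_i^-)$. Dividing $Q$ by it, or by a complete string, would give a resonant constraint of larger rank.

Let $Q'$ be a second solution and $W=Q_+Q'_--Q_-Q'_+$. Then $A_\beta(\lambda+\he)W(\lambda)=A_\beta(-\lambda-\he)W(\lambda+\eta)$, so $f$ divides $W$. Being odd, $W$ is divisible by $\theta(2\lambda)f$. Its order is $4M<2N+4$, so $W=0$ and $Q'/Q$ is $\eta$-periodic. If this ratio were not constant, $\ell$ would be finite and some combination of $Q$ and $Q'$ would be divisible by a complete string.
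\end{proof}

From now on we assume the hypotheses of Proposition \ref{generic}. The \emph{Bethe equations} say that $Q$ divides $A_\beta(\lambda)Q(\lambda-\eta)+A_\beta(-\lambda)Q(\lambda+\eta)$. They are linear in $f$.

\begin{lemma}\label{roots}
The zeros of $Q$ are simple and lie in distinct orbits, different from those of $\pm\beta_i^++\he$. The Jacobian of the Bethe equations with respect to $Q\in\mathbb P(\Theta_M)$ is non-zero. Moreover, $f$ is a generic element of the linear space defined by these equations, which contains $Q_+Q_-\Theta_{N-2M}$.
\end{lemma}

\begin{proof}
Fix $\beta$ and consider the pairs $(f,Q)\in\mathbb P(\Theta_N)\times\mathbb P(\Theta_M)$ that come from eigenvalues. As $f$ is generic and $Q$ is unique, our pair is a generic point of an $N$-dimensional component $\mathcal C$ of this set. It suffices to show that $\mathcal C$ dominates $\mathbb P(\Theta_M)$. Over generic $Q$, it is then the projective bundle defined by the $M$ Bethe equations, and the statement on the Jacobian is Sard's theorem.

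For $\varphi\in\Theta_N$, let $t_\varphi$ be the function obtained by solving \eqref{TQ} for $t$, with $f$ replaced by $\varphi$. The fibre of $\mathcal C$ over $Q$ satisfies three conditions that are linear in $\varphi$: the function $t_\varphi$ is entire, it takes the values \eqref{special}, and $F_{t_\varphi}/\varphi$ is entire. Since $2M\le N$, the jets of $\varphi$ modulo $Q_+Q_-$ can be prescribed freely. We count the conditions on them.

First take an orbit outside $\frac12\Gamma$. By Lemma \ref{unique}, $Q$ does not vanish on all of it. Let $z,z+\eta,\dots,z'$ be a maximal run of zeros.
\begin{itemize}
\item If the run has length one, $a_\beta(z-\he)$ and $a_\beta(-z-\he)$ are not both zero, by Lemma \ref{unique}. The regularity of $t_\varphi$ at $z$ then determines the jet of $\varphi$ at one of the points $z\pm\he$ from the jet at the other.
\item If the run is longer, \eqref{TQ} gives $A_\beta(z)=A_\beta(-z')=0$. By Lemma \ref{unique} and the genericity of $f$, the run is $\{\xi-\he,\xi+\he\}$ for a zero $\xi$ of $f$. Near $\xi$, the function $F_{t_\varphi}/\varphi$ is a unit times $\varphi/(Q_+Q_-)$, plus holomorphic multiples of $\varphi(\lambda+\eta)/Q_+$ and $\varphi(\lambda-\eta)/Q_-$. So the jet at $\xi$ is determined by those at $\xi\pm\eta$.
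\end{itemize}
Each run thus gives as many conditions as it has zeros, and different runs involve different jets. Let $M_1$ be the number of pairs $\pm z$ of zeros outside $\frac12\Gamma$, counted with multiplicity. The fibre has dimension at most $N-M_1$. The image of $\mathcal C$ has dimension at most $M_1$, because $\frac12\Gamma$ is countable. Both bounds are therefore attained. The regularity of $t_\varphi$ on $\frac12\Gamma$ and the values \eqref{special} involve only the remaining jets, so they must hold for every $\varphi$.

It remains to deduce $M_1=M$. Let $\nu(z)$ be the order of $Q$ at $z\in\frac12\Gamma$. If $z$ is not a half-period, the jets at $z\pm\he$ are independent, so the two terms of $t_\varphi$ are separately regular at $z$. This gives $\nu(z)\le\nu(z\pm\eta)$, except possibly for the step from $z=w+\he$ to $z+\eta$, with $w$ a half-period, and for its mirror image. At such a point the value \eqref{special} does not involve $\varphi(w)$. So the second term of $t_\varphi$ vanishes there, and the inequality holds as well. The first term is $(-1)^{\nu(z)}$ times the prescribed value, so $\nu(w+\he)$ is even.

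Hence $\nu$ has a constant value $\nu_0$ on the points of the orbit that are not half-periods, and $\nu\ge\nu_0$ at the others. At a half-period, the numerator of $t_\varphi$ is the odd part of a function of order $\nu_0$, divided by $\theta(2\lambda)$. For suitable $\varphi$ it has order $\nu_0$ if $\nu_0$ is even, and $\nu_0-1$ if $\nu_0$ is odd. Every orbit in $\frac12\Gamma$ contains some $w$ or some $w+\he$, so $\nu$ is constant and even on it. If it were positive, $Q$ would be divisible by a complete string.
\end{proof}

\subsection{Rank one}

\begin{proof}[Proof of Proposition \ref{generic} for $r=1$]
We first show that the Jacobian of the Bethe equations is also non-zero at each $Q_\delta$. A vector in its kernel is a function $\dot Q$ such that $Q_\delta$ divides $L_{c_\delta}\dot Q$. At the zeros $z_j=\beta_i^+-\he-j\eta$ of a boundary string of length $m\ge1$, this is a closed tridiagonal system for the values $\dot Q(z_j)$. Let $p_j$ and $q_j$ be the two terms of
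\[
t(z_j)=A_\beta(z_j)\frac{Q(z_j-\eta)}{Q(z_j)}+A_\beta(-z_j)\frac{Q(z_j+\eta)}{Q(z_j)} .
\]
The products of opposite off-diagonal entries are $p_jq_{j+1}$, so the determinant is
\[
\sum_{k=0}^m\prod_{j<k}q_j\prod_{j\ge k}p_j=f_1\cdots f_{m-1}\sum_{k=0}^mC_kf_k,\qquad f_k=f(\beta_i^+-k\eta),
\]
where the $C_k$ are non-zero and independent of $f$. It does not vanish, because $f$ is generic modulo $Q_+Q_-\Theta_{N-2M}$ and $N-2M\ge m$. So $\dot Q$ is divisible by the strings, and $\dot Q\propto Q_\delta$ by Lemma \ref{roots}.

In particular $Q_\delta$ is unique, and $x\in Z_{c_\delta}$. By the implicit function theorem, $Z_{c_\delta}$ is a graph over $\Pi_{c_\delta}$ near $x$. By \eqref{opp} and Proposition \ref{sectors}, $\A_x$ has rank $2$, say $\A_x=\mathcal O_p[y]/(y^2-d)$. On each of the four hyperplanes $\Pi_{c_\delta}$, the function $d$ is the square of a function vanishing at $p$. So $d$ vanishes to second order at $p$.

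Let $\Omega$ be the reference state of the proper one of $\pm\beta$. For $k\ne0$, the point $x$ lies in only one of the two sectors of $c^{(k)}$, by the uniqueness of the $Q_\delta$. Divide $\Omega$ by those $n_{c^{(k)}}$ on whose hyperplanes it vanishes in $H_x$. This gives $\Omega'\in H_x$ with $\det(\Omega',y\Omega')=n_c$ up to a unit. Then $\Omega'$ does not vanish at $p$, and in a suitable basis starting with $\Omega'$,
\[
y=\begin{pmatrix}u&u'\\n_c&-u\end{pmatrix},\qquad d=u^2+u'n_c .
\]
Hence $u$ and $u'$ vanish at $p$, and $\T$ is scalar on the generalized eigenspace.
\end{proof}

\subsection{Monodromy of Baxter's equation}

Let now $r\ge2$, so that $\ell<\infty$. As for periodic Jacobi matrices \cite{vM}, we use the Floquet multipliers at the Dirichlet points. With $\chi=\theta^{2N+6}$, define the elliptic matrices
\[
\mathcal L(\lambda)=\begin{pmatrix}\dfrac{t(\lambda)}{\chi(\lambda)}&-\dfrac{\Delta(\lambda-\he)}{\chi(\lambda)\chi(\lambda-\eta)}\\[8pt]1&0\end{pmatrix},\qquad
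\M(\lambda)=\mathcal L(\lambda+\ell\eta)\cdots\mathcal L(\lambda+\eta).
\]

\begin{lemma}\label{trace}
Near a point with $2\alpha_1^+\notin\Gamma$, and for fixed $\xi$, there are finitely many functions, holomorphic in $\alpha$ and in $\lambda\notin\frac12\Gamma$, such that for every eigenvalue $\tr\M$ equals one of them.
\end{lemma}

\begin{proof}
Let $\mathcal N(\lambda)=\prod_{j=1}^\ell(f/\theta^{2N})(\lambda+j\eta-\he)$. For generic inhomogeneities and a zero $\xi$ of $f$, we have $\Delta(\xi\pm\eta)=0$, and \eqref{system} gives $\mathcal L(\xi+\frac{3\eta}2)\mathcal L(\xi+\he)\mathcal L(\xi-\he)=0$. So $\tr\M/\mathcal N$ lies in a fixed finite-dimensional space of elliptic functions with poles in $\frac12\Gamma$.

This quotient is locally bounded for $\xi\in\C^N$, because $\T$ is and because multiplication by $\mathcal N$ is injective. Translating $\xi_n$ by a period multiplies $f$ and the solutions of \eqref{system} by one constant, and leaves the quotient unchanged. By Liouville's theorem applied to symmetric functions, the collection of the $2^N$ quotients does not depend on $\xi$.

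We may therefore compute it at $\xi_N=\alpha_1^+$, the other $\xi_n$ being generic. There $\Delta(\xi_N)=0$, so $t$ vanishes at $\alpha_1^++\he$ or at $-\alpha_1^++\he$. The system is invariant under $\alpha\mapsto-\alpha$, so we may assume the first case. Let primes refer to the chain with $N-1$ sites and with $\alpha_1^+$ replaced by $\alpha_1^+-\eta$. Then
\[
A_\alpha=e\,A'_{\alpha'},\qquad e(\lambda)=\frac{\theta(\alpha_1^+-\eta)}{\theta(\alpha_1^+)}\,\theta\big(\lambda\pm(\alpha_1^++\he)\big).
\]
So $t'=t/e$ solves the primed system, and $\tr\M=\tr\M'\prod_j(e/\theta^2)(\lambda+j\eta)$. We conclude by induction on $N$, the solution being unique for $N=0$.
\end{proof}

For a $Q$-function $Q'$ of a constraint with tuple $\gamma$, put
\[
g(\lambda)=\frac{A_\gamma(-\lambda)Q'(\lambda+\eta)}{\chi(\lambda)Q'(\lambda)},\qquad \mu(\lambda)=\prod_{j=0}^{\ell-1}g(\lambda+j\eta).
\]
By \eqref{TQ}, $(g(\lambda),1)^t$ is an eigenvector of $\M(\lambda)$ with eigenvalue $\mu(\lambda)$, and the other eigenvalue is $\mu(-\lambda)$. The function $\mu$ depends only on the constraint, since the factors $Q'$ telescope. Strings do not change $g$.

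We now fix $\xi$ and $\beta^+$ and let $\beta_i^-$ vary by $\rho_i$, so that $p$ corresponds to $\rho=0$. We restrict $X$, $\A_x$ and $H_x$ to this three-dimensional slice. The constraints $c_\delta^{(k)}$ hold on the plane $\delta\cdot\rho=0$ and have a common multiplier $\mu_\delta$.

The ratio $\Xi_\delta(\lambda)=\mu_\delta(-\lambda)/\mu_\delta(\lambda)$ is elliptic for $\Gamma$. Its zeros are the six points $\gamma_i+\he$, and its poles are their opposites. Also $\Xi_\delta(0)=1$, because $\mu_\delta$ has even order at $0$: the factors $\theta(2\lambda-\eta)/\theta(2\lambda)$ contribute $0$ for odd $\ell$ and $-2$ for even $\ell$. Hence $\Xi_{-\delta}=1/\Xi_\delta$, and $\Xi_\delta=1$ at $\rho=0$.

Let $\wp$ be the Weierstrass function of $\Gamma$ and $\wp_i=\wp(\beta_i^++\he)$; these three values are distinct. Comparing the poles of odd elliptic functions gives, on the plane $\delta\cdot\rho=0$,
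\begin{equation}\label{logXi}
\log\Xi_\delta(\lambda)=-\wp'(\lambda)\sum_i\frac{\delta_i\rho_i}{\wp(\lambda)-\wp_i}+O(|\rho|^2).
\end{equation}
On each of the four planes, the square of this linear term is the restriction of one quadratic form,
\begin{equation}\label{quad}
q_\lambda(\rho)=\frac{\wp'(\lambda)^2}{\prod_i(\wp(\lambda)-\wp_i)}\sum_i\frac{\prod_{j\ne i}(\wp_i-\wp_j)}{\wp(\lambda)-\wp_i}\,\rho_i^2 .
\end{equation}
This follows from the identity $(\sum_i b_iz_i)^2=\sum_ib_i^2\prod_{j\ne i}(z_i-z_j)$, valid when $b_1+b_2+b_3=0$.

\begin{lemma}\label{dirichlet}
At $x$, the entry $\M_{21}$ has simple zeros $\lambda_1,\dots,\lambda_r$ such that the points $\pm\lambda_a$ lie in $2r$ distinct orbits, which contain no zero or pole of $A_\beta(\pm\lambda)$, $\chi$ or $Q$.
\end{lemma}

\begin{proof}
Let $G=\prod_i\prod_{j=0}^{m_i}\theta(\lambda\pm(\beta_i^+-j\eta))$. Comparing divisors, parities and values at $0$, we find a constant $C$, independent of $f$, such that
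\[
U=\frac{e^{C\lambda^2}\theta(2\lambda)f}{G\,Q_+Q_-}\qquad\text{satisfies}\qquad \frac{U(\lambda+\he)}{U(\lambda-\he)}=\frac{g(-\lambda)}{g(\lambda)} .
\]
Reduction of order in the recurrence defined by $\mathcal L$ gives
\[
\M_{21}(\lambda)=\frac{\mu(\lambda)}{g(\lambda)}\,\frac{\mathsf P_f(\lambda+\he)}{U(\lambda+\he)},\qquad \mathsf P_f(\lambda)=\sum_{j=0}^{\ell-1}U(\lambda+j\eta).
\]
The function $\mathsf P_f$ is the analogue of the Drinfeld polynomial of \cite{FM1}.

Since $\Xi_+=1$ at $p$, the function $U$ has period $\ell\eta$. Its order for $\Lambda$ is $2\ell(r-1)$. Write $U(\lambda+\varpi)=e^{b\lambda+b'}U(\lambda)$ for $\varpi\in\Lambda$. The argument principle on the parallelogram spanned by $\varpi$ and $\ell\eta$ gives $e^{b\eta}=1$. So $\mathsf P_f$ is an odd meromorphic section of a line bundle of degree $2(r-1)$ on $\C/\Gamma$, and it depends linearly on $f$.

Consider its values on $Q_+Q_-\phi$ with $\phi\in\Theta_{N-2M}$. Since $N-2M\ge\sum m_i+1+\ell$, the three residues at the points $\beta_i^+$ are arbitrary. Every odd holomorphic section $\mathsf P$ also occurs, by taking $U=\mathsf P/\ell$, and these sections form a space of dimension at least $r-2$. So the sections $\mathsf P_f$, for $f$ satisfying the Bethe equations of $Q$, form a space of dimension at least $r+1$. Their ratios are rational in $\wp$. A generic member therefore has at least $r$ simple zeros with distinct values of $\wp$, outside any given finite set.

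These zeros also avoid the orbits of the zeros of $f$. Indeed, for generic $\lambda$ the values of $\phi$ on the orbit of $\lambda$ are arbitrary, so the linear forms $\mathsf P_f(\lambda)$ and $f(\lambda+j\eta)$ are independent. Lemma \ref{roots} now gives the result.
\end{proof}

\subsection{Higher rank}

\begin{proof}[Proof of Proposition \ref{generic} for $r\ge2$]
The simple zeros $\lambda_a$ extend to elements of $\A_x$. At these points $\M$ is triangular. We put
\[
y_a=\log\frac{\M_{11}(\lambda_a)}{\M_{22}(\lambda_a)},
\]
an element of the maximal ideal $\mathfrak m$ of $\A_x$. Let $q_a$ be the form \eqref{quad} at the value of $\lambda_a$ at $x$. The $q_a$ are non-degenerate, hence irreducible, and no two are proportional.

\emph{Step 1: behaviour near $\rho=0$.} By Lemma \ref{trace}, on each irreducible component of the germ of $X$ at $x$, the function $(\tr\M)^2/\det\M-2$ is holomorphic in $(\lambda,\rho)$. On the plane $\delta\cdot\rho=0$ it equals $\Xi_\delta+\Xi_\delta^{-1}$, by Proposition \ref{sectors}. A form of degree at most two is determined by its restrictions to the four planes, so this function is $2+q_\lambda(\rho)+O(|\rho|^3)$. At $\lambda_a$ it equals $2\cosh y_a$. Hence
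\begin{equation}\label{cone}
y_a^2=q_a(\rho)+o(|\rho|^2)\qquad\text{on $X$ near $x$.}
\end{equation}

Take $\rho$ with $\prod q_a(\rho)\ne0$ and a small $\varepsilon\ne0$. The points over $\varepsilon\rho$ split into $2^r$ clusters, according to the square roots of $q_a(\rho)$ that the $y_a/\varepsilon$ approach. The total multiplicity of a cluster is locally constant in $\rho$. The monodromy around the cones $q_a=0$ permutes the clusters transitively. So they all have the same multiplicity.

\emph{Step 2: the sheets over a plane.} Let $n=\rho_1+\rho_2+\rho_3$. Let $l_a\in\A_x$ be $\log\Xi_+(\lambda_a)$, evaluated at $(\rho_1,\rho_2,-\rho_1-\rho_2)$. Over $n=0$ we have $y_a=\pm l_a$, and $l_a$ is generically non-zero by \eqref{logXi}. We label a sheet over $n=0$ by the set $I=\{a:y_a=-l_a\}$.

At $x$ the matrix $\M$ has a double eigenvalue and is not scalar, so all the $Q$-functions of $t$ define the same $g$. Since $Q_\delta$ vanishes on no whole orbit, the $Q$-functions for $c_\delta^{(k)}$ are the products of $Q_\delta$ and $k$ complete strings, and there are none for $k<0$. Each of them vanishes at no more than $k$ of the points $\lambda_a$. By compactness, the same holds for the $Q$-functions of nearby points of $X$.

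If a $Q$-function for $c_\delta^{(k)}$ does not vanish at $\lambda_a$, then $\M_{22}(\lambda_a)=\mu_\delta(\lambda_a)$, that is, $y_a=\log\Xi_\delta(\lambda_a)$. So a sheet in the sector of $c^{(k)}$ has $|I|\le k$. By \eqref{opp}, a sheet in the opposite sector has $r-|I|\le r-1-k$. Proposition \ref{sectors} now shows that, generically,
\begin{equation}\label{label}
\text{a sheet $I$ lies only in $Z_{c^{(k)}}$ if $|I|\le k$, and only in the opposite sector if $|I|>k$.}
\end{equation}

By Lemma \ref{roots}, $Z_c$ is a graph over $\Pi_c$ near $x$. So there is exactly one sheet with $I=\emptyset$, and it is simple. By Step 1 all clusters have multiplicity one. Thus $\A_x$ and $H_x$ have rank $2^r$, and each label belongs to exactly one simple sheet.

\emph{Step 3: the module $H_x$.} Take the reference state $\Omega$ of the proper one of $\pm\beta$. By Theorem \ref{det} it generates $H_x$ outside $n=0$. On the slice, each $n_{c^{(k)}}$ equals $n$. By \eqref{label} and Proposition \ref{sectors}, the order of $\Omega$ on the sheet $I$ is a constant plus $|I|$ if $\beta$ is proper, and a constant plus $r-|I|$ otherwise. In the second case we change the signs of all the $l_a$, which replaces each label by its complement. Dividing $\Omega$ by a power of $n$, and using that $H_x$ is free over $\C\{\rho\}$, we obtain
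\[
H_x\simeq\{\psi\in\A_x[1/n]:\ \psi\text{ has a pole of order at most $|I|$ on each sheet $I$}\}.
\]
For $J\subset\{1,\dots,r\}$ put
\[
\psi_J=\prod_{a\in J}\frac{y_a-l_a}{n},\qquad \psi_J^*=n^{|J|}\prod_{a\notin J}(y_a+l_a).
\]
(This product form was suggested by Arinkin's construction of Poincar\'e sheaves \cite{Ar}.) Counting orders on the sheets shows that $\psi_J\in H_x$ and $\psi_J^*H_x\subset\A_x$.

\emph{Step 4: counting generators.} Expand a non-zero element of $\A_x[1/n]$ in powers of $\varepsilon$ on the simple sheets over $\varepsilon\rho$. Its \emph{leading form} is a homogeneous function on the cone $\{y_a^2=q_a(\rho)\}$, defined where $n\prod q_a\ne0$.

For an element of $\A_x$, the leading form is holomorphic where $\prod q_a\neq0$. It is locally bounded, since the characteristic polynomial of the element gives it a monic equation over $\C[\rho]$. Write it as $\sum_J\varphi_J(\rho)\prod_{a\in J}y_a$. Averaging over the signs of the $y_a$ shows that each $\varphi_J^2\prod_{a\in J}q_a$ is locally bounded. As $\prod q_a$ is square-free, each $\varphi_J$ is a polynomial. So the leading form lies in
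\[
\mathcal B=\C[\rho,y]/(y_a^2-q_a).
\]

Let $\langle\cdot\rangle$ denote the coefficient of $y_1\cdots y_r$ in $\mathcal B[1/n]$, and let bars denote leading forms. The $\bar l_a$ are linear in $\rho$, and a computation factor by factor gives $\langle\bar\psi_J\bar\psi_{J'}^*\rangle=\delta_{JJ'}$. So the $\bar\psi_J$ form a basis of $\mathcal B[1/n]$ over $\C[\rho][1/n]$. For $\psi\in H_x$ we get
\[
\bar\psi=\sum_J\langle\bar\psi\,\bar\psi_J^*\rangle\,\bar\psi_J,\qquad \langle\bar\psi\,\bar\psi_J^*\rangle\in\C[\rho].
\]
The $\bar\psi_J$ have degree zero. Hence every element of $H_x$ stays bounded as $\varepsilon\to0$, and every element of $\mathfrak mH_x$ tends to zero. The $\psi_J$ have linearly independent limits, so $\dim H_x/\mathfrak mH_x\ge2^r$.

The space $H_x/\mathfrak mH_x$ is a quotient of the generalized eigenspace, which has dimension $2^r$. So $\mathfrak m$ acts on the generalized eigenspace by zero. This proves Proposition \ref{generic} and completes the proof of Theorem \ref{main}.
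\end{proof}

\section{Conclusion and outlook}

For the 8-vertex reflection algebra on spin-1/2 chains, under the condition \eqref{hyp}, we have obtained:
\begin{itemize}
\item The eigenvalues with their algebraic multiplicities, and a formula for the eigenvectors that remains valid in the homogeneous limit, outside explicit hyperplanes.
\item A necessary and sufficient condition for the degeneracy of each eigenvalue, and for the simplicity of the whole spectrum, with all six boundary parameters arbitrary and roots of unity included.
\item The bound $\dim\E_t\ge2^{r(t)}$ in all cases, with equality in the cases of Theorem \ref{main}, part \textsf{IV)}.
\end{itemize}

Two questions are not settled here. The first is whether $\dim\E_t=2^{r(t)}$ holds on all of $\Par$. For degenerate eigenvalues we have only the lower bound when $\eta$ is a root of unity and the inhomogeneities are special, as in the homogeneous chain, or when the boundary parameters violate the conditions in \textsf{IV)}. The second concerns the hypersurfaces removed by \eqref{hyp}, on which the quantum determinant degenerates at an inhomogeneity or $\eta$ is a half-period. They include the chains obtained by fusion and the free-fermion points.

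\end{document}
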